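# Additive selection can lengthen genealogies: from clonal interference to balancing selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a haploid population of fixed size in equilibrium under mutation, selection and genetic drift. Selection is additive if the fitness of each type is a constant. Additive selection is widely believed to make genealogical distances shorter than under neutrality, and this has been proved for two types. We show that it fails in general. For every $M>1$ there are additive models with finitely many types whose pair coalescence time is arbitrarily close in law to $M$ times the neutral one. This follows from a universality theorem: every equilibrium Wright–Fisher diffusion with irreducible mutation and continuous frequency-dependent selection is, together with its genealogy, a limit of additive models with a hidden linked locus. The construction uses the piecewise linear trajectories that describe clonal interference on a logarithmic scale.

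## 1. Introduction

Selection is called *additive*, or genic, if every type has a fixed fitness that does not depend on the composition of the population. Such selection is expected to remove diversity at linked neutral sites, and genealogies longer than the neutral ones are usually attributed to balancing selection. Depperschmidt, Greven and Pfaffelhuber [4], who constructed the genealogy of the Fleming–Viot process with mutation and selection, record the belief that genealogical distances under additive selection are smaller than under neutrality. To our knowledge this has been proved only for two types [4, 9, 11], and no counterexample is known.

In this paper we show that the belief is false. Additive selection can imitate any continuous frequency-dependent selection, including balancing selection of arbitrary strength.

**Heuristics and scaling regime.** In an infinite population with additive selection, the type frequencies are the normalised solution of a linear equation. The growth of one family relative to another is then unaffected by how common they are.

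The Poissonian system of interacting trajectories (PIT) of Hermann, González Casanova, Soares dos Santos, Tóbiás and Wakolbinger [10] shows where this argument breaks down in a finite population. Let fitness differences be of order $\alpha\gg1$ on the diffusion timescale. Assign the *height* $1+\log X/\log\alpha$ to a frequency $X$, and measure time in units of $(\log\alpha)/\alpha$. Three rules of the PIT then apply.

- A new family escapes drift with a probability determined by the supply of its founders.
- Heights move along straight lines. When a family reaches height $1$, all other slopes are reduced by the same amount.
- A trajectory that reaches height $0$ is lost.

The second rule treats all families alike, but in combination with the third it does not. We exploit this in short *episodes*. Part of each type is set aside as *cargo* and lowered to height $1/3$. A *sweeper* then gets one chance to establish itself. If it fails, the cargo is raised again and nothing has changed. If it succeeds, it pushes all other trajectories down by $2/3$ and then recedes. The bulk of the population survives this, but the cargo does not.

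A type that supplies both cargo and sweepers therefore suffers a loss with a probability that increases with its own frequency. This is balancing selection. The schedule of the episodes is stored in a heritable clock, so that no external change of environment is needed.

**Main results.** Theorem 2.3 approximates an arbitrary model with frequency-dependent selection by additive models. The approximation covers the equilibrium frequency process and the genealogy of samples of any size. Theorem 2.4 shows that the pair coalescence time of an additive model can be arbitrarily close to an exponential variable with any mean $M>1$, the neutral mean being $1$. Corollary 2.5 transfers this to finite Moran populations in which all mutation rates are positive. Our type spaces are finite but large, and we give no bound on their size.

**Related work.** Genealogies under selection were constructed through the ancestral selection graph by Krone and Neuhauser [14], through the lookdown process by Donnelly and Kurtz [5], and as tree-valued processes in [4]. For two types and weak additive selection, the distance of two individuals is shorter than the neutral one in the Laplace transform order [4]. Huss and Pfaffelhuber [11] obtained a corresponding result for the tree length of a sample. Grieshammer [9] proved stochastic domination by the neutral distance in large two-type Moran models, without assuming weak selection. Short genealogies also arise under rapid adaptation [15].

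The lengthening of genealogies by *explicit* balancing selection is classical [2, 12, 16], and Section 5 is a version of that calculation. What is new here is that additive selection can produce the same effect.

Piecewise linear logarithmic frequencies go back at least to Durrett and Mayberry [6]; see [3] for a recent study of single sweeps. Our episode is modelled on the PIT [10], where the ancestry of mutations is studied but the comparison with neutral genealogies is not. We prove the required estimates directly for diffusions. The view of a sweep as a catastrophe for rare linked alleles is due to Barton [1]. Reading genealogies from neutral markers, and approximating a deterministic clock by many exponential stages, are classical devices.

**Structure of the paper.** Section 2 defines the models and states the results. Section 3 collects tools. Theorem 2.3 is proved in Section 4. Theorem 2.4 and Corollary 2.5 are proved in Section 5, which uses only the statement of Theorem 2.3 and the tools of Section 3. Section 6 lists some remaining questions.

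## 2. Model and main results

### 2.1. Moran models, diffusions and genealogies

For a finite set $E$, let $\Delta_E$ be the simplex of probability vectors on $E$. A *model* is a triple $(E,Q,\sigma)$, where $Q$ is the generator matrix of a Markov chain on $E$ and $\sigma:\Delta_E\to\mathbb R^E$ is continuous. The model is *irreducible* if $Q$ is, and *additive* if $\sigma$ is constant.

The associated Moran model has $N$ individuals, whose types mutate independently according to $Q$. When the type frequencies are $x$, a given individual of type $e$ replaces a given other individual of type $e'$ by its offspring at rate
$$\tfrac12+\tfrac1N\big(\sigma_e(x)-\sigma_{e'}(x)\big)^+.$$
As $N\to\infty$, the frequencies converge to the Wright–Fisher diffusion $X$ with generator
$$
\mathcal Lf(x)=\frac12\sum_{e,e'}x_e(\mathbf 1_{\{e=e'\}}-x_{e'})\partial_e\partial_{e'}f
+\sum_e\Big((xQ)_e+x_e\big(\sigma_e(x)-x\cdot\sigma(x)\big)\Big)\partial_ef. \tag{2.1}
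$$

In the stationary Moran model of an irreducible model, sample $n$ distinct individuals. Let $T^N_{ij}$ be the time back to the most recent common ancestor of the $i$-th and the $j$-th of them.

**Lemma 2.1.** *Let $(E,Q,\sigma)$ be irreducible.*

*(a) The diffusion (2.1) has a unique stationary law.*

*(b) As $N\to\infty$, the array $(T^N_{ij})_{i<j\le n}$ converges in law to an almost surely finite array $(T_{ij})_{i<j\le n}$.*

We call $(T_{ij})$ the *genealogy* of the model, and write $T=T_{12}$ and $T^N=T^N_{12}$. The proof, given in Section 3.2, shows that the genealogy is determined by the diffusion with neutral markers attached. Thus it does not depend on the particular Moran approximation. For additive models, $2T$ is the genealogical distance studied in [4]. Under neutrality, $T^N$ and $T$ are exponential with mean $1$.

### 2.2. Frequency dependence as a limit of additive selection

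**Definition 2.2.** An *additive extension* of $(V,Q)$ is an irreducible additive model on $V\times H$, with $H$ finite, in which each mutation changes one coordinate and the $V$-coordinate mutates according to $Q$. Its *visible process* is the $V$-marginal of its stationary diffusion.

One may think of $H$ as a hidden locus that is completely linked to the visible locus $V$. We regard frequency processes as elements of the space $\mathcal Y$ of measurable paths $[0,\infty)\to\Delta_V$, with metric $\int_0^\infty e^{-t}|y(t)-y'(t)|\,dt$. For stationary processes, convergence in law in $\mathcal Y$ implies convergence of the one-time marginals, because
$$\mathbb Ef(Y(0))=\mathbb E\int_0^\infty e^{-t}f(Y(t))\,dt.$$

**Theorem 2.3.** *For every irreducible model $(V,Q,\sigma)$ there is a sequence of additive extensions of $(V,Q)$ with the following properties.*

*(i) Their visible processes converge in law in $\mathcal Y$ to the stationary diffusion of $(V,Q,\sigma)$.*

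*(ii) For every sample size, their genealogies converge in law to the genealogy of $(V,Q,\sigma)$.*

### 2.3. Long genealogies

**Theorem 2.4.** *For every $M>1$ there is a sequence of irreducible additive models whose pair coalescence times $T$ converge in law to the exponential distribution with mean $M$.*

The pairwise diversity at a linked neutral site is then close to that of a neutral population $M$ times as large. In particular, domination by the neutral distance fails in the stochastic order, in the Laplace transform order and in expectation.

**Corollary 2.5.** *For all $t_0,\varepsilon>0$ there is an additive model, with positive mutation rates between all pairs of types, such that*
$$\mathbb P(T>t_0)>1-\varepsilon,\qquad\text{and}\qquad \mathbb P(T^N>t_0)>1-\varepsilon\ \text{ for all large }N.$$

## 3. Equilibria, markers and logarithmic frequencies

### 3.1. Equilibria

We will also use *periodic models*. Their coefficients are $\delta$-periodic in time and do not change between finitely many switching times per period. We rely on the following standard facts [5, 7, 8], applied between switching times.

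- The martingale problem for (2.1), with polynomial test functions, is well posed, and its transition kernels are Feller.
- On finite time intervals, the law of the solution is equivalent to that of the neutral solution with the same mutation rates and initial state. This is Dawson's Girsanov formula.
- A sample from the neutral solution is obtained by running Kingman's coalescent backwards, drawing the ancestral types independently from the initial state, and running the mutation chain along the branches.

**Lemma 3.1.** *Suppose that the one-period transition matrix of the mutation chain of a periodic model has a strictly positive column. Then, up to equality in law, there is exactly one solution $(X(t))_{t\in\mathbb R}$ whose law is invariant under the shift by $\delta$.*

*Proof.* The one-period kernel $\Pi$ is Feller on a compact space, so it has an invariant law.

For uniqueness, first take $\sigma=0$ and draw an infinite sample at time $2\delta$. With positive probability it has a single ancestor at time $\delta$. This ancestor has the type $e_0$ of the positive column with a probability that is bounded below uniformly in the initial state $x$. Given these two events, $X(2\delta)$ has a law $\nu$ that does not depend on $x$. Hence $\nu\ll\Pi^2(x,\cdot)$ for every $x$.

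By equivalence of laws, this remains true with selection. So $\nu$ is absolutely continuous with respect to every invariant law, and no two invariant laws are mutually singular. If there were two distinct ones, the normalised positive and negative parts of their difference would be mutually singular invariant laws. ∎

**Lemma 3.2.** *Let $(E,Q,\sigma)$ be irreducible, with generator $\mathcal L$. Let $X^n$ be stationary Markov processes on subsets of $\Delta_E$, with generators $\mathcal L^n$. Step processes with time step $\delta_n\to0$ and kernel $\Pi_n$ are allowed, with $\mathcal L^n=(\Pi_n-I)/\delta_n$. If $\mathcal L^nf-\mathcal Lf\to0$ uniformly for every polynomial $f$, then $X^n$ converges in law, in the Skorokhod topology, to the stationary diffusion of $(E,Q,\sigma)$.*

*Proof.* By the standard criteria [7, Sections 3.9 and 4.8], the sequence is tight and its limit points are stationary solutions of the martingale problem. Lemma 3.1, which applies with any $\delta>0$, identifies the limit. ∎

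### 3.2. Ancestral graphs and markers: Proof of Lemma 2.1

Part (a) follows from Lemma 3.1. For part (b) we recall the ancestral selection graph [14].

Let $W$ bound all fitness differences. Realise the selective replacements by potential arrows, placed at rate $W/N$ for each ordered pair and used with the appropriate probability. Trace two individuals backwards along the neutral arrows, and follow both ends of each potential arrow that hits a traced line. Stop at the first time $\tau_{\rm UA}$ at which a single line remains. The resulting graph contains both true lineages and is independent of the mutation clocks.

With $n$ lines, potential arrows hit the graph at rate at most $Wn$, and mergers occur at rate $\binom n2$. Comparison with a birth and death chain gives the following.

**Lemma 3.3.** *For fixed $W$, the time $\tau_{\rm UA}$ and the number of potential arrows in the graph are tight, uniformly in $N$ and in the model.*

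The *$m$-marked model* has type space $E\times\{-1,1\}^m$. The signs $\chi_1,\dots,\chi_m$ are inherited, flip independently at rate $1/4$, and have no influence on fitness or on other mutations. The marked model is again irreducible.

The lineages of individuals $i$ and $j$ are joined by a path of length $2T^N_{ij}$. Given the genealogy, $\chi_h(i)\chi_h(j)$ therefore has mean $e^{-T^N_{ij}}$, independently for different $h$. Thus, for any pairs $i_h<j_h$,
$$
\mathbb E\prod_{h=1}^m e^{-T^N_{i_hj_h}}=\mathbb E\prod_{h=1}^m\chi_h(i_h)\chi_h(j_h). \tag{3.1}
$$
Up to an error $O(1/N)$, the right-hand side is the expectation of a fixed polynomial $\Phi$ in the frequencies of the sign vectors. By Lemma 3.2 it converges to the expectation of $\Phi$ under the stationary law of the marked diffusion.

So all mixed moments of the $[0,1]$-valued variables $e^{-T^N_{ij}}$ converge. The limiting times are finite by Lemma 3.3. This proves part (b), and gives
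$$
\mathbb E\prod_{h=1}^m e^{-T_{i_hj_h}}=\mathbb E\,\Phi(X(0))\qquad\text{for the stationary $m$-marked diffusion $X$.} \tag{3.2}
$$

### 3.3. Logarithmic frequencies

If $f$ is homogeneous of degree zero, Euler's identity simplifies the generator and the covariation with any smooth $g$:
$$
\mathcal Lf=\frac12\sum_ex_e\partial_e^2f+\sum_e\big((xQ)_e+x_e\sigma_e\big)\partial_ef,
\qquad
d\langle f(X),g(X)\rangle=\sum_eX_e\,\partial_ef\,\partial_eg\,dt. \tag{3.3}
$$
Call $A\subset E$ *closed* during a time interval if no mutation enters or leaves it and all its types have the same fitness $w_A$. Write $X_A$ for its total frequency.

**Lemma 3.4.** *Let $A$ and $A'$ be disjoint and closed.*

*(a) As long as $X_A$ and $X_{A'}$ are positive,*
$$
d\log\frac{X_A}{X_{A'}}=(w_A-w_{A'})\,dt+\frac12\Big(\frac1{X_{A'}}-\frac1{X_A}\Big)dt+dZ,
\qquad d\langle Z\rangle=\Big(\frac1{X_A}+\frac1{X_{A'}}\Big)dt,
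$$
*where $Z$ is a continuous local martingale.*

*(b) If $w_A=w_{A'}$, then $X_A/(X_A+X_{A'})$ is a martingale until the denominator vanishes.*

*(c) If the drift of $X_A$ is at most $\alpha X_A(1-X_A)$, then $1-e^{-2\alpha X_A}$ is a supermartingale. It is a martingale if equality holds. In particular, for $\eta>0$,*
$$\mathbb P\Big(\sup_t\alpha X_A(t)\ge\eta\Big)\le\frac{2\alpha X_A(0)}{1-e^{-2\eta}}.$$

*Proof.* Parts (a) and (b) follow from (3.3). Part (c) is Kimura's calculation [13]. Since $d\langle X_A\rangle=X_A(1-X_A)\,dt$, the drift of $1-e^{-2\alpha X_A}$ equals $2\alpha e^{-2\alpha X_A}$ times the difference between the drift of $X_A$ and $\alpha X_A(1-X_A)$. The last assertion is the maximal inequality for nonnegative supermartingales. ∎

Part (a) is the straight-line rule of the PIT, and part (c) is its absorption rule.

## 4. Additive approximations: Proof of Theorem 2.3

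### 4.1. Outline of the proof

Section 4.2 shows that one episode acts, as $\alpha\to\infty$, as a random reweighting of the visible frequencies. The probability of this reweighting depends on the frequencies. Section 4.3 repeats weak episodes periodically and obtains frequency-dependent selection in the limit. Section 4.4 replaces the periodic environment by a heritable clock. Section 4.5 combines these limits and uses the markers to treat the genealogy.

### 4.2. One episode

Consider the type space $V\times\{\mathsf b,\mathsf c,\mathsf s\}$, where the hidden states stand for bulk, cargo and sweeper. Let $B,C,S$ be their total frequencies, and let $Y$ be the $V$-marginal of $X$. The $V$-coordinate mutates according to $Q$ at all times.

Fix $r,\lambda\in(0,\infty)^V$ and put $\ell=(\log\alpha)/\alpha$. An *episode* consists of the six stages below. All fitnesses and hidden mutation rates that are not listed are zero. The last column shows, for orientation, the limiting heights at the end of each stage when the sweeper succeeds.

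| Stage | Duration | Action | Heights of $B,C,S$ |
|---|---|---|---|
| 1 | $\alpha^{-2}$ | $(v,\mathsf b)\to(v,\mathsf c)$ at rate $\alpha^2r_v$ | $1,\ 1,\ 0$ |
| 2 | $\frac23\ell$ | $\mathsf c$ has fitness $-\alpha$ | $1,\ \frac13,\ 0$ |
| 3 | $\alpha^{-2}$ | $(v,\mathsf b)\to(v,\mathsf s)$ at rate $\alpha\lambda_v/2$ | $1,\ \frac13,\ 0$ |
| 4 | $\frac53\ell$ | $\mathsf s$ has fitness $\alpha$ | $\frac13,\ 0,\ 1$ |
| 5 | $\ell$ | $\mathsf s$ has fitness $-\alpha$ | $1,\ 0,\ \frac23$ |
| 6 | $\frac23\ell$ | $\mathsf c$ has fitness $\alpha$ | $1,\ 0,\ \frac23$ |

For $x\in\Delta_V$ define
$$
(R_rx)_v=\frac{x_ve^{-r_v}}{\sum_{v'}x_{v'}e^{-r_{v'}}},\qquad q(x)=1-e^{-\lambda\cdot R_rx},
$$
$$
\mathsf K_{r,\lambda}f(x)=q(x)f(R_rx)+(1-q(x))f(x).
$$

**Proposition 4.1.** *Let $Y_{\rm start}$ and $Y_{\rm end}$ be the visible frequencies before and after the episode. For every $f\in C(\Delta_V)$,*
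$$\mathbb Ef(Y_{\rm end})-\mathsf K_{r,\lambda}f(Y_{\rm start})\to0\qquad\text{as }\alpha\to\infty,$$
*uniformly over initial states with $C+S\le\alpha^{-2}$.*

*Proof.* By compactness we may assume that $Y_{\rm start}$ converges to some $x$. Error terms $o(1)$ are understood in probability, and "whp" means with probability tending to one. Let $\xi^{\mathsf b},\xi^{\mathsf c}\in\Delta_V$ be the visible compositions of the bulk and of the cargo.

**1. Loading.** In stage 1 the martingale parts of the frequencies have quadratic variation at most $\alpha^{-2}$, and $Q$ contributes $O(\alpha^{-2})$. At the end of this stage, therefore,
$$
X_{(v,\mathsf b)}=x_ve^{-r_v}+o(1),\qquad X_{(v,\mathsf c)}=x_v(1-e^{-r_v})+o(1). \tag{4.1}
$$
Thus $\xi^{\mathsf b}=R_rx+o(1)$ and $C=p+o(1)$, where $p=\sum_vx_v(1-e^{-r_v})\in(0,1)$.

**2. Straight lines.** Let $\zeta_B$ and $\zeta_C$ be the first times after stage 1 at which $B$ and $C$, respectively, fall to $\alpha^{-5/6}$. In stages 2–6 the cargo is closed. So is the bulk, except for the outflow in stage 3, which contributes $O(1/\alpha)$ to $\log B$ and to $\xi^{\mathsf b}$.

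By (3.3), the composition $\xi$ of a closed hidden class $A$ has drift $\xi Q$, and its coordinates have quadratic variation at most $dt/X_A$. Since $\ell\alpha^{5/6}\to0$, Doob's inequality and Lemma 3.4(a) give the following estimates, uniformly in time:
$$
\xi^{\mathsf b}=R_rx+o(1)\qquad\text{up to }\zeta_B, \tag{4.2}
$$
$$
\xi^{\mathsf c}=\xi^{\mathsf c}_1+o(1),\qquad
\log\frac CB=\log\frac p{1-p}+\int w_{\mathsf c}\,dt+o(1)\qquad\text{up to }\zeta_B\wedge\zeta_C. \tag{4.3}
$$
Here $\xi^{\mathsf c}_1$ is the composition at the end of stage 1, where the integral also starts.

The integral stays in $[-\frac23\log\alpha,0]$ and returns to $0$ at the end of stage 6. As long as $S\le\frac12$, (4.3) thus bounds $B$ below by a positive constant and $C$ below by a constant times $\alpha^{-2/3}$. Hence whp neither $\zeta_B$ nor $\zeta_C$ occurs before $S$ exceeds $\frac12$.

**3. Seeding.** In stages 1 and 2 the drift of $S$ is at most $\alpha SC\le\alpha S(1-S)$. By Lemma 3.4(c), $\alpha S=o(1)$ throughout these stages. At the end of stage 2 we therefore have $B=1-o(1)$.

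In stage 3 the drift of $\alpha S$ integrates to $\frac12\lambda\cdot R_rx+o(1)$. Conditionally on the start of this stage, the martingale part of $\alpha S$ has variance at most $\sup_t\mathbb ES(t)=o(1)$. So at the beginning of stage 4, whp,
$$
\alpha S=\tfrac12\lambda\cdot R_rx+o(1),\qquad C=O(\alpha^{-2/3}). \tag{4.4}
$$

**4. The fate of the sweeper.** Count time from the beginning of stage 4. In this stage $S$ is an autonomous diffusion with drift $\alpha S(1-S)$ and variance $S(1-S)$. Put $\kappa=\sqrt{\log\alpha}$, and let $\tau$ be the exit time of this diffusion from $(0,\kappa/\alpha)$.

Before time $\tau$, the process $(\alpha S)\log(\alpha S)$ has drift
$$\alpha(1-S)\Big(\alpha S\big(1+\log(\alpha S)\big)+\tfrac12\Big)\ge\alpha(1-S)\big(\tfrac12-e^{-2}\big)\ge\frac\alpha4$$
for large $\alpha$. It takes values in $[-1/e,\kappa\log\kappa]$. Thus $\mathbb E[\alpha\tau]\le4(\kappa\log\kappa+1)=o(\log\alpha)$, and $\tau=o(\ell)$.

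Optional stopping of $e^{-2\alpha S}$, together with (4.4), gives
$$\mathbb P(S(\tau)=0)\to1-q(x),\qquad \mathbb P(S(\tau)=\kappa/\alpha)\to q(x).$$

**5. Failure.** If $S(\tau)=0$, then $S$ never exceeds $\kappa/\alpha$ and stays at $0$ after $\tau$. By step 2, whp (4.2) and (4.3) hold up to the end of the episode. The final state is then again described by (4.1), so $Y_{\rm end}=x+o(1)$.

**6. Success.** Suppose that $S(\tau)=\kappa/\alpha$. In stages 4 and 5, bulk and cargo together form a closed class. Put
$$\Lambda=\log\frac S{1-S},\qquad \Lambda^0(t)=\Lambda(\tau)+\int_\tau^tw_{\mathsf s}\,ds.$$
The function $\Lambda^0$ starts at $\log(\kappa/\alpha)+o(1)$. It increases with slope $\alpha$ to $(\frac23+o(1))\log\alpha$ at the end of stage 4. It then decreases to $(-\frac13+o(1))\log\alpha$ at the end of stage 5.

Integrate from $\tau$ until $|\Lambda-\Lambda^0|$ reaches $1$ or stage 5 ends. Then
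$$
\int\Big(\frac1S+\frac1{1-S}\Big)dt=\int\big(2+e^{\Lambda}+e^{-\Lambda}\big)dt
=O\big(\ell+\alpha^{-1/3+o(1)}+\kappa^{-1}\big)=o(1).
$$
By Lemma 3.4(a), $\Lambda=\Lambda^0+o(1)$ uniformly until the end of stage 5. In particular, $1-S\ge\alpha^{-2/3-o(1)}$ throughout stages 4 and 5, and $1-S=\alpha^{-2/3+o(1)}$ at the end of stage 4.

By Lemma 3.4(b) and (4.4), whp $C/(B+C)\le\alpha^{-1/2}$ throughout stages 4 and 5. It follows that $B\ge\alpha^{-2/3-o(1)}$ in these stages, and that
$$C\le\alpha^{-7/6+o(1)}=o(1/\alpha)\qquad\text{at the end of stage 4}.$$
The drift of $C$ is $\alpha CS\le\alpha C(1-C)$ in stage 5, and $\alpha C(1-C)$ in stage 6. By Lemma 3.4(c), $C=o(1/\alpha)$ for the rest of the episode.

Finally, $S=o(1)$ at the end of stage 5, and $S$ is a supermartingale in stage 6. So $B=1-o(1)$ throughout stage 6. Hence whp $\zeta_B$ does not occur, and (4.2) yields $Y_{\rm end}=R_rx+o(1)$. ∎

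### 4.3. A periodic environment

In this subsection the target fitness function has the special form
$$
\sigma(x)=-\sum_{j=1}^J\big(1-e^{-\lambda^j\cdot x}\big)\rho^j,\qquad \lambda^j,\rho^j\in(0,\infty)^V. \tag{4.5}
$$
Divide a period of length $\delta$ into $J$ equal slots. For large $\alpha$, slot $j$ begins with an episode with parameters $(\delta\rho^j,\lambda^j)$. The remainder of the slot is a *rest*, in which all fitnesses vanish and the states $\mathsf c$ and $\mathsf s$ mutate to $\mathsf b$ at rate $\alpha$.

Lemma 3.1 applies to this periodic model, with any type $(v,\mathsf b)$ as the positive column. Let $Y$ be the visible marginal of its periodic solution. Put $\widehat Y(t)=Y(U+t)$, where $U$ is independent of $Y$ and uniform on $[0,\delta)$.

Let $Y^\sigma$ be the stationary diffusion of $(V,Q,\sigma)$. We write $\operatorname{dist}$ for the Prokhorov distance between laws on $\mathcal Y$.

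**Proposition 4.2.** $\displaystyle\lim_{\delta\to0}\ \limsup_{\alpha\to\infty}\ \operatorname{dist}(\widehat Y,Y^\sigma)=0$.

*Proof.* Let $(\mathsf N_t)$ be the neutral Wright–Fisher semigroup on $\Delta_V$ with mutation $Q$. During a rest, $Y$ evolves according to $(\mathsf N_t)$, while $\mathbb E[C+S]$ decays at rate $\alpha$. So whp $C+S\le\alpha^{-2}$ at the beginning of each slot.

The length of an episode tends to zero. By Proposition 4.1, every limit point of $(Y(n\delta))_{n\ge0}$ as $\alpha\to\infty$ is therefore a stationary Markov chain with the Feller kernel
$$\Pi_\delta=\mathsf K_{\delta\rho^1,\lambda^1}\mathsf N_{\delta/J}\cdots\mathsf K_{\delta\rho^J,\lambda^J}\mathsf N_{\delta/J}.$$

We have $(R_{\delta\rho}x)_v=x_v-\delta x_v(\rho_v-\rho\cdot x)+O(\delta^2)$. Hence, for polynomials $f$ and uniformly in $x$,
$$
\frac{\mathsf K_{\delta\rho,\lambda}f-f}{\delta}(x)\ \longrightarrow\ -\big(1-e^{-\lambda\cdot x}\big)\sum_vx_v(\rho_v-\rho\cdot x)\,\partial_vf(x)\qquad\text{as }\delta\to0.
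$$
Likewise, $(\mathsf N_{\delta/J}f-f)/\delta$ converges uniformly to $1/J$ times the neutral generator applied to $f$.

The factors $A_1,\dots,A_{2J}$ of $\Pi_\delta$ are contractions on $C(\Delta_V)$ that converge strongly to the identity. The identity
$$\Pi_\delta f-f=\sum_iA_1\cdots A_{i-1}(A_if-f)$$
thus shows that $(\Pi_\delta f-f)/\delta\to\mathcal Lf$ uniformly, where $\mathcal L$ is the generator of $(V,Q,\sigma)$. By Lemma 3.2, the proposition holds with the step process $t\mapsto Y(\delta\lfloor t/\delta\rfloor)$ in place of $\widehat Y$.

It remains to compare these two processes. By periodicity,
$$\mathbb E\big|\widehat Y(t)-Y(\delta\lfloor t/\delta\rfloor)\big|\le\frac1\delta\int_0^{2\delta}\mathbb E|Y(s)-Y(0)|\,ds.$$
A fixed $s$ that is not the beginning of a slot lies in a rest for all large $\alpha$. Up to time $s$ there are at most $2J$ episodes, each of which changes $Y$ by $O(\delta)+o(1)$. There are also at most $2J$ rests, each of which changes $Y$ by $O(\sqrt\delta)$ in $L^1$. By bounded convergence, the limit superior of the right-hand side as $\alpha\to\infty$ is $O(\sqrt\delta)$. ∎

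### 4.4. Inheriting the clock

Now fix $\delta$ and $\alpha$. Let $w(t)$ and $Q(t)$ be the fitness vector and the mutation matrix of the periodic model on $E=V\times\{\mathsf b,\mathsf c,\mathsf s\}$.

For $k\in\mathbb N$ we define a time-homogeneous additive model on $E\times\mathbb Z_k$. Each individual carries a heritable *phase* $\varphi\in\mathbb Z_k$, which mutates to $\varphi+1$ at rate $k/\delta$. An individual of type $(e,\varphi)$ has fitness $w_e(\varphi\delta/k)$, and its $E$-coordinate mutates according to $Q(\varphi\delta/k)$.

For large $k$, every stage and every rest contains one of the times $\varphi\delta/k$, so this model is irreducible. It is then an additive extension of $(V,Q)$. Let $Y^k$ be its visible process.

**Proposition 4.3.** *As $k\to\infty$, $Y^k$ converges in law to $\widehat Y$, in the topology of locally uniform convergence.*

*Proof.* Let $X^k$ be the stationary diffusion, indexed by $t\in\mathbb R$, and let $\bar X^k$ be its $E$-marginal. Put
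$$\Theta^k=\sum_{e,\varphi}X^k_{(e,\varphi)}\,e^{2\pi\mathrm i\varphi/k}.$$
Then $1-|\Theta^k|^2$ is the variance of $e^{2\pi\mathrm i\varphi/k}$ within the population.

**1. The phases are synchronised.** Sample two individuals from the stationary Moran model and consider their ancestral graph. Fitness differences are at most $\alpha$, whatever the value of $k$. By Lemma 3.3, both $\tau_{\rm UA}$ and the number of paths from the root to the sample are tight, uniformly in $N$ and $k$.

Given the graph, the number of phase mutations along each such path is Poisson with mean $k\tau_{\rm UA}/\delta$. The two sampled phases therefore differ by $O(\sqrt k)$ in probability. Letting $N\to\infty$ and then $k\to\infty$, we obtain
$$\mathbb E\big[1-|\Theta^k(0)|^2\big]\to0. \tag{4.6}$$

**2. The common phase rotates deterministically.** Mutation contributes the drift $(k/\delta)(e^{2\pi\mathrm i/k}-1)\Theta^k$ to $\Theta^k$. Selection contributes the population covariance of fitness and $e^{2\pi\mathrm i\varphi/k}$, whose modulus is at most $\alpha(1-|\Theta^k|^2)^{1/2}$. The martingale part has quadratic variation $(1-|\Theta^k|^2)\,dt$.

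The drifts and variances of $(\bar X^k,\Theta^k)$ are bounded uniformly in $k$, so these processes are tight. By (4.6), every limit point $(\bar X,\Theta)$ satisfies
$$\Theta(t)=e^{2\pi\mathrm i(U+t)/\delta}$$
for some random $U\in[0,\delta)$. The limit is stationary, so $U$ is uniform.

**3. Identification of the limit.** The process $\bar X^k$ has exactly the Wright–Fisher covariance. Let $\phi^k(t)\in[0,\delta)$ be $\delta/(2\pi)$ times the argument of $\Theta^k(t)$. Compare the drift of $\bar X^k$ with the drift of the periodic model at time $\phi^k(t)$. The difference is at most a constant times the fraction of individuals for which $\varphi\delta/k$ lies in a different stage or rest from $\phi^k(t)$.

This fraction tends to zero in $L^1$. Indeed, the phases concentrate around $\phi^k(t)$ by (4.6), the law of $\phi^k(t)$ converges to the uniform one, and there are only finitely many switching times.

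Passing to the limit in the martingale problem shows that, given $U$, the process $\bar X(\cdot-U)$ solves the periodic model. The shift by $\delta$ preserves $U$ and the law of $(\bar X,\Theta)$, so this solution is periodic in law. By Lemma 3.1 it is the unique periodic solution. Hence the visible marginal of $\bar X$ has the law of $\widehat Y$. ∎

### 4.5. Completion of the proof of Theorem 2.3

Consider the linear span in $C(\Delta_V)$ of the functions $1-e^{-\lambda\cdot x}$ with $\lambda\in(0,\infty)^V$. Taking $\lambda=(1,\dots,1)$ shows that it contains the constants. Hence it is the span of the functions $e^{-\lambda\cdot x}$, which is an algebra that separates points.

By the Stone–Weierstrass theorem, $\sigma$ is a uniform limit of functions of the form (4.5) with $\rho^j\in\mathbb R^V$. Adding a multiple of $(1,\dots,1)$ to $\rho^j$ does not change the generator. So there are functions $\sigma^n$ of the form (4.5), with positive $\rho^j$, whose generators converge to that of $\sigma$ on polynomials. By Lemma 3.2, $Y^{\sigma^n}$ converges in law to $Y^\sigma$.

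Let $Y^{n,\delta,\alpha,k}$ be the visible process of the extension built from $\sigma^n$. Propositions 4.2 and 4.3 give
$$
\lim_{n\to\infty}\ \limsup_{\delta\to0}\ \limsup_{\alpha\to\infty}\ \limsup_{k\to\infty}\ \operatorname{dist}\big(Y^{n,\delta,\alpha,k},Y^\sigma\big)=0. \tag{4.7}
$$

Now apply the same construction to the $m$-marked target model, using the same vectors $\lambda^j$ and $\rho^j$, regarded as functions that ignore the markers. The result is exactly the $m$-marked version of the extension built before. Thus (4.7) also holds for the distance $\operatorname{dist}_m$ between the frequency processes on $V\times\{-1,1\}^m$.

Since $\operatorname{dist}_m\le1$, the reverse Fatou lemma gives (4.7) for $\sum_{m\ge0}2^{-m}\operatorname{dist}_m$. We can therefore choose one sequence of parameters $(n,\delta,\alpha,k)$ along which $\operatorname{dist}_m\to0$ for every $m$.

The case $m=0$ is assertion (i). For general $m$, the stationary laws of the marker frequencies converge. By (3.2), so do all mixed moments of the variables $e^{-T_{ij}}$. This proves assertion (ii). ∎

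## 5. Long genealogies: Proof of Theorem 2.4 and Corollary 2.5

*Proof of Theorem 2.4.* Choose $u>0$ such that $M=1+1/(2u)$. Consider the model with
$$V=\{1,\dots,d\},\qquad Q_{vv'}=u\ \ (v\ne v'),\qquad \sigma_v(x)=-\beta x_v.$$
We show that its pair coalescence time converges to the exponential law with mean $M$ as first $\beta\to\infty$ and then $d\to\infty$. Theorem 2.3(ii) and a diagonal argument then finish the proof.

By Wright's formula (see [8]), the stationary density of the frequencies is proportional to
$$\prod_vx_v^{2u-1}\exp\Big(-\beta\sum_vx_v^2\Big).$$
The complement of any neighbourhood of $x^*=(1/d,\dots,1/d)$ therefore has a probability that is exponentially small in $\beta$.

Fix $\theta\in\mathbb N$. The product of $\theta$ markers is a single sign that flips at rate $\theta/4$. Attach such a sign, and let $z_v\in[-1,1]$ be its mean among the individuals of type $v$. By (3.2),
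$$\mathbb Ee^{-\theta T}=\mathbb E\Big(\sum_vx_vz_v\Big)^2, \tag{5.1}$$
where $(x,z)$ has the stationary law.

On the set where all $x_v$ are positive, (3.3) gives
$$
\mathcal Lz_v=-\frac\theta2z_v+u\sum_{v'}\frac{x_{v'}}{x_v}(z_{v'}-z_v),\qquad d\langle z_v\rangle=\frac{1-z_v^2}{x_v}\,dt. \tag{5.2}
$$
It also shows that $z_v$ has zero covariation with $x$ and with every $z_{v'}$, $v'\ne v$.

Let $\psi(x)$ be smooth, equal to $1$ near $x^*$, and equal to $0$ when $\min_vx_v\le1/(2d)$. For a polynomial $F(z)$, stationarity yields
$$0=\mathbb E[\mathcal L(\psi F)]=\mathbb E[\psi\,\mathcal LF]+\mathbb E[F\,\mathcal L\psi].$$
The function $\mathcal L\psi$ is $O(\beta)$ and vanishes near $x^*$. So the last term tends to zero as $\beta\to\infty$.

Take a subsequence along which $\mathbb Ez_1^2\to a$ and $\mathbb Ez_1z_2\to b$. The stationary law is unique, hence symmetric in the types. With $F=z_1^2$ and $F=z_1z_2$, (5.2) gives
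$$
0=-\theta a+2u(d-1)(b-a)+d(1-a),\qquad 0=-\theta b+2u(a-b).
$$
The unique solution is
$$
b=\frac{d}{(d+\theta)\big(1+\frac\theta{2u}\big)+(d-1)\theta},\qquad a=\Big(1+\frac\theta{2u}\Big)b.
$$
By (5.1), $\mathbb Ee^{-\theta T}\to a/d+(1-1/d)b$ as $\beta\to\infty$. As $d\to\infty$, this tends to
$$\frac1{1+\theta+\frac\theta{2u}}=\frac1{1+M\theta}.$$
These numbers are the moments of $e^{-T_*}$, where $T_*$ is exponential with mean $M$. Since $e^{-T}$ is bounded, convergence in law follows. ∎

*Proof of Corollary 2.5.* Choose $M>1$ with $e^{-t_0/M}>1-\varepsilon$. By Theorem 2.4, some irreducible additive model satisfies $\mathbb P(T>t_0)>1-\varepsilon$.

By Lemma 3.2 and (3.2), the law of $T$ depends continuously on the irreducible mutation matrix. The set $(t_0,\infty)$ is open, so the strict inequality persists when a sufficiently small positive constant is added to all mutation rates. By Lemma 2.1(b), it then holds for $T^N$ for all large $N$. ∎

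## 6. Possible extensions

**Few types.** In a periodic environment, three hidden states suffice for the approximation of the frequencies (Proposition 4.2). In a constant environment our construction needs many phases. We do not know the smallest number of types for which additive selection can lengthen genealogies. Nor do we know whether a bounded number of types allows arbitrarily long ones.

**Restricted mutation.** The episodes rely on strongly parent-dependent mutation. Corollary 2.5 shows that neither irreducibility nor a parent-independent component of the mutation kernel restores the comparison with neutrality. Our construction does not decide whether the comparison holds for purely parent-independent mutation among more than two types, or for reversible mutation.
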